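\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Q}{\mathbf{Q}}
\newcommand*{\FF}{\mathbf{F}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\GG}{\mathcal{G}}
\newcommand*{\fa}{\mathfrak{a}}
\newcommand*{\fm}{\mathfrak{m}}
\newcommand*{\fp}{\mathfrak{p}}
\newcommand*{\Kbar}{\overline{K}}
\newcommand*{\Fbar}{\overline{F}}
\newcommand*{\kbar}{\overline{k}}
\newcommand*{\ur}{\mathrm{ur}}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{proposition}[equation]{Proposition}
  \newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
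  \newtheorem{example}[equation]{Example}
  \newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A universal property of APF extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite field of characteristic $p$. We prove that every continuous representation of the absolute Galois group of $k(\!(t)\!)$ on $\Z_p^h$ is the Tate module of a one-dimensional formal group over a finite extension $K$ of $\Q_p$, restricted to the field of norms of an arithmetically profinite (APF) extension $L/K$. The extension can be taken strictly APF exactly when the conductors of the representation modulo $p^n$ grow at most exponentially. We deduce this from a universal property which characterizes the APF, and the strictly APF, Galois extensions of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p$, put $F:=k(\!(t)\!)$, and let $K$ be a finite extension of $\Q_p$ with residue field $k$. We write $G_E$ for the absolute Galois group of a field $E$. If $L/K$ is an infinite, totally ramified, \emph{arithmetically profinite} (APF) extension, then its field of norms $X_K(L)$ is isomorphic to $F$. By the theorem of Fontaine and Wintenberger \cite{Wintenberger}, each such isomorphism gives an embedding
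\[
	j_L:G_F\simeq G_L\hookrightarrow G_K,
\]
well defined up to conjugation. Restriction along $j_L$ carries $p$-adic representations from characteristic $0$ to characteristic $p$. It is the first step in the theories of $(\varphi,\Gamma)$-modules \cite{Fontaine90} and of Kisin modules \cite{Kisin}, where $L$ is a cyclotomic or a Kummer tower. Cais, Davis and Lubin \cite{CDL} described all totally wildly ramified \emph{strictly} APF extensions by means of towers of Eisenstein polynomials, and their description shows that there are a great many other choices of $L$. It is then natural to ask which representations of $G_F$ come from characteristic $0$ when $L$ is allowed to vary.

For representations with finite image there is no obstruction. This is essentially Deligne's theorem on close local fields \cite{Deligne}, which identifies any finite quotient of $G_F$ with a quotient of $G_K$ once $K$ is sufficiently ramified. However, the field $K$ must change with the quotient, and for representations with infinite image the two characteristics look very different. The group $G_K$ is finitely generated, and by a theorem of Sen \cite{Sen} the conductors of its representations modulo $p^n$ grow at most linearly in $n$. The group $G_F$ is not finitely generated, and the conductors of its characters can grow as fast as one likes.

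We show that there is nevertheless no obstruction at all, and that formal groups suffice:

\begin{theorem}\label{formal theorem}
Let $h\ge1$ and let $\rho:G_F\to\GL_h(\Z_p)$ be any continuous representation.
\begin{enumerate}
\item There exist a finite extension $K/\Q_p$ with residue field $k$, a one-dimensional formal group $\GG$ of height $h$ over $\OO_K$, an infinite totally wildly ramified APF extension $L/K$, and an isomorphism $F\simeq X_K(L)$ such that $\rho$ is isomorphic to the restriction of the Tate module $T_p\GG$ along $j_L$.
\item One may take $L/K$ to be strictly APF if and only if there is a constant $A>1$ with
\begin{equation}\label{growth}
	\rho(G_F^{A^n})\subseteq 1+p^n\Mat_h(\Z_p)\qquad\text{for all } n\ge1.
\end{equation}
If \eqref{growth} fails, then $\rho$ is not the restriction of any $p$-adic representation of any $G_K$ along the embedding $j_L$ of a strictly APF extension.
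\end{enumerate}
\end{theorem}

Here $G_F^u$ is the ramification filtration in the upper numbering. Theorem~\ref{formal theorem} rests on a more precise result, in which $K$ and the object in characteristic $0$ are fixed in advance and only $L$ moves.

Let $M/K$ be a Galois extension with group $\Gamma$, and let $\rho:G_F\to\Gamma$ be a continuous homomorphism. We say that $\rho$ \emph{comes from} an infinite totally ramified APF extension $L/K$ if, for some isomorphism $F\simeq X_K(L)$, it is conjugate to $g\mapsto j_L(g)|_M$. For this it is necessary that $\rho$ be \emph{residually compatible}: $g$ and $\rho(g)$ must act in the same way on the residue field of $M$, viewed as a subfield of $\kbar$. This condition is empty when $M/K$ is totally ramified. We say that $\rho$ is \emph{exponentially bounded} if there is an $A>1$ with $\rho(G_F^{A^n})\subseteq\Gamma^n$ for all $n\ge 1$. Finally, $M/K$ is \emph{inertially} (strictly) APF if it is (strictly) APF over the maximal unramified extension of $K$; see Definition~\ref{inertial def}. By Sen's theorem, every $p$-adic Lie extension is inertially strictly APF.

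\begin{theorem}\label{main theorem}
Let $M/K$ be a Galois extension with group $\Gamma$.
\begin{enumerate}
\item $M/K$ is inertially APF if and only if every residually compatible homomorphism $G_F\to\Gamma$ comes from an APF extension of $K$.
\item $M/K$ is inertially strictly APF if and only if every residually compatible and exponentially bounded homomorphism $G_F\to\Gamma$ comes from a strictly APF extension of $K$.
\end{enumerate}
Moreover, any homomorphism which comes from a strictly APF extension is exponentially bounded.
\end{theorem}

Thus a single totally ramified APF extension $M/K$ with Galois group $\Gamma$ accounts for \emph{all} Galois extensions of $F$ whose group is a closed subgroup of $\Gamma$: each of them corresponds to $LM/L$ for some $L$. For instance, every continuous character $G_{\FF_p(\!(t)\!)}\to\Z_p^{\times}$ is the cyclotomic character of some APF extension of $\Q_p$. Further examples are given in \S\ref{examples section}.

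We construct $L$ as a tower, following the ramification filtration of $\Gamma$. At each stage we solve a nonlinear cocycle equation in characteristic $p$ by Newton's method, and the solution dictates the next Eisenstein polynomial. The averaging which makes this possible is the one used by Tate \cite{Tate}, and by Coates and Greenberg \cite{CG} for the cohomology of formal groups over deeply ramified fields. In the strict case, the polynomials have constant degree and coefficients of the shape found in \cite{CDL}.

\begin{remark}
Besides Deligne's theorem, the closest earlier result known to us is in rank one. Fargues and Fontaine \cite[Chapitre~7]{FF} describe the degree zero Picard group of their curve over a perfectoid field by characters of its Galois group, and this relates arbitrary characters to untilts. A different converse to the field of norms is due to Wintenberger \cite{WintenbergerAb} and Keating \cite{Keating}. It concerns abelian groups of automorphisms of $F$, whereas ours concerns extensions of $F$.
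\end{remark}

\begin{remark}
Kramer-Miller \cite{KM} shows that \eqref{growth} holds precisely when the unit-root $(\varphi,\nabla)$-module of $\rho$ has logarithmic decay in the sense of Dwork and Sperber \cite{DS}. As explained there, this class contains the representations of geometric origin. So Theorem~\ref{formal theorem} matches strictness in characteristic $0$ with logarithmic decay in characteristic $p$. We make no use of this interpretation.
\end{remark}

\section{Ramification and norm fields}\label{ramification section}

We use the numbering of \cite{Lubin,CDL}, in which $G_E^u$ is the group denoted $G_E^{u-1}$ in \cite{Serre}. Thus for a local field $E$, the group $G_E^u$ is the inertia group $I_E$ when $0<u\le1$, and is pro-$p$ when $u>1$. Given a valuation $v$, we write $\fa_d$ for the ideal $\{v\ge d\}$ of whichever valuation ring is under discussion. On an algebraic closure $\Fbar$ of $F$ we always take $v(t)=1$, and we let $G_F$ act on all of $\Fbar$. Teichm\"uller representatives are denoted $[\alpha]$, and $\pi_K$ is a uniformizer of $K$. Homomorphisms of profinite groups are continuous.

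For a separable algebraic extension $L/E$ and $u>0$, put
\[
	\iota_{L/E}(u):=[I_E:I_LG_E^u]\qquad\text{and}\qquad
	\psi_{L/E}(u):=\int_0^u\iota_{L/E}(x)\,dx .
\]

\begin{definition}\label{inertial def}
The extension $L/K$ is \emph{inertially APF} if $\iota_{L/K}(u)$ is finite for all $u$. It is \emph{inertially strictly APF} if in addition
\[
	\inf_{u\ge1}\frac{\psi_{L/K}(u)}{\iota_{L/K}(u)}>0 .
\]
\end{definition}

When $L$ has finite residue field, these are the conditions APF and strictly APF of \cite[1.2.1]{Wintenberger}. If the infimum is $c>0$, then $\psi_{L/K}'\le\psi_{L/K}/c$, and so
\begin{equation}\label{psi growth}
	\psi_{L/K}(u+1)\le \exp(1/c)\,\psi_{L/K}(u)\qquad\text{for } u\ge1 .
\end{equation}

Now let $T/E$ be a finite separable extension which is Galois or totally ramified. Normalize $v$ by $v(E^\times)=\Z$ and write $\OO_T=\OO_E[x]$. For an $E$-embedding $\gamma$ of $T$ in a separable closure, put $\ell(\gamma):=v(\gamma x-x)$; this is the minimum of $v(\gamma x'-x')$ over $x'\in\OO_T$. Define
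\[
	\Phi_{T/E}(w):=\sum_\gamma\min(w,\ell(\gamma)),\qquad
	\delta(T/E):=\sum_{\gamma\ne1}\ell(\gamma),\qquad
	\ell(T/E):=\max_{\gamma\ne1}\ell(\gamma),
\]
with $\ell(E/E):=0$. The number $\delta(T/E)$ is the valuation of the different, and we call
\[
	c(T/E):=\delta(T/E)+\ell(T/E)=\Phi_{T/E}(\ell(T/E))
\]
the \emph{conductor}. The following facts are standard; see \cite[IV]{Serre}, \cite[Appendice]{Deligne} and \cite[1.1]{Wintenberger}.
\begin{enumerate}
\item[(R1)] If $e$ is the ramification index, then $\psi_{T/E}(\Phi_{T/E}(w))=ew$. In particular, $\psi_{T/E}(u)=e\,(u-\delta(T/E))$ for $u\ge c(T/E)$.
\item[(R2)] For $u>0$ one has $G_E^u\cap G_T=G_T^{\psi_{T/E}(u)}$, and $G_E^u\subseteq G_T$ if and only if $u>c(T/E)$.
\item[(R3)] If $T/E$ is Galois with group $\Delta$, then $\Delta^{\Phi_{T/E}(w)}=\{\gamma:\ell(\gamma)\ge w\}$ for $w>0$.
\item[(R4)] If $T/E$ is totally ramified of degree $q$ and $\ell(\gamma)\ge d/q$ for all $\gamma$, then $G_TG_E^d=G_E$.
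\end{enumerate}

The next lemma is a version, for Galois extensions, of the boundedness of degrees in \cite[Theorem~1.1]{CDL}.

\begin{lemma}\label{bounded index}
Let $M/K$ be Galois with group $\Gamma$ and inertially strictly APF. Then $[\Gamma^u:\Gamma^{u+1}]$ is bounded for $u>1$.
\end{lemma}

\begin{proof}
We may replace $K$ by the completion of $K^{\ur}$ and assume $\Gamma^u\ne1$. Write $\iota$ and $\psi$ for the functions attached to $M/K$. The fixed field $E$ of $\Gamma^u$ has degree $\iota(u)$, and $\Gal(M/E)=\Gal(M/E)^{\psi(u)}$ is a nontrivial pro-$p$ group. So $E$ has a cyclic extension of degree $p$ and conductor at least $\psi(u)$. Such a conductor is at most $1+pv_E(p)/(p-1)$ \cite[IV \S2]{Serre}, whence $\psi(u)\le3v_K(p)\,\iota(u)$. By \eqref{psi growth}, $\iota(u+1)\le\psi(u+1)/c$ is at most a constant multiple of $\iota(u)$.
\end{proof}

We will recognize Galois actions by means of the following form of Fontaine's property $(P_m)$ \cite[Proposition~1.5]{Fontaine85}.

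\begin{lemma}\label{recognition}
Let $E/K$ be finite, let $T/E$ be finite Galois with group $\Delta$, and normalize $v$ by $v(E^\times)=\Z$. Let $b:\OO_T\to\OO_{\Kbar}/\fa_d$ be a homomorphism of $\OO_E$-algebras with $d>c(T/E)$. Suppose that $j:G_F\to G_E$ and $\sigma:G_F\to\Delta$ satisfy $j(g)\circ b=b\circ\sigma(g)$ for all $g$. Then $j|_T$ and $\sigma$ are conjugate in $\Delta$.
\end{lemma}

\begin{proof}
Write $\OO_T=\OO_E[x]$, let $P$ be the minimal polynomial of $x$, and let $\tilde x\in\OO_{\Kbar}$ lift $b(x)$. Choose $\gamma\in\Delta$ to maximize $w:=v(\tilde x-\gamma x)$. Then $v(\tilde x-\gamma'x)=\min(w,v(\gamma x-\gamma'x))$ for all $\gamma'$, so
\[
	\Phi_{T/E}(w)=v(P(\tilde x))\ge d>c(T/E).
\]
Thus $w>\ell(T/E)$, and $b$ agrees with $\gamma$ modulo the ideal $\{v>\ell(T/E)\}$. Distinct elements of $\Delta$ remain distinct modulo this ideal. Therefore $j(g)\gamma=\gamma\sigma(g)$ on $T$.
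\end{proof}

Let $E/K$ be totally ramified of finite degree $e$, with uniformizer $\pi$, and take $v(\pi)=1$. The completion of $E(\pi^{1/p^\infty})$ is perfectoid, and its tilt is the completed perfection of $F$, with $t=(\pi,\pi^{1/p},\ldots)$. The tilting equivalence \cite[\S3]{Scholze} provides a residually compatible homomorphism
\[
	j=j_{E,\pi}:G_F\to G_E
\]
and a multiplicative map $x\mapsto x^\sharp$ from $\Fbar$ to the completion of $\Kbar$, with $(gx)^\sharp=j(g)x^\sharp$ and $t^\sharp=\pi$. On $\kbar$, this map is the Teichm\"uller lift of a $k$-isomorphism of residue fields. Modulo $\fa_e$ it is the inverse of a valuation-preserving isomorphism of $k$-algebras
\begin{equation}\label{beta}
	\beta=\beta_{E,\pi}:\OO_{\Kbar}/\fa_e\xrightarrow{\ \sim\ }\OO_{\Fbar}/\fa_e,
	\qquad \beta(\pi)=t,\qquad g\circ\beta=\beta\circ j(g).
\end{equation}
We fix such data for each pair $(E,\pi)$.

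Finally, we recall what we need about norm fields. Let $L/K$ be an infinite APF extension. An element $\alpha$ of $X:=X_K(L)$ is a norm-compatible family $(\alpha_E)$ indexed by the finite subextensions of $L/K$.
\begin{enumerate}
\item[(N1)] For those $E$ with $L/E$ totally wildly ramified, there are integers $r(E)$, tending to infinity with $E$, such that $\alpha\mapsto\alpha_E$ induces a ring isomorphism $\OO_X/\fm_X^{r(E)}\simeq\OO_E/\fm_E^{r(E)}$. For $E\subseteq E'$, the norm induces a ring homomorphism $\OO_{E'}/\fm_{E'}^{r(E')}\to\OO_E/\fm_E^{r(E)}$ \cite[2.2, 2.3]{Wintenberger}.
\item[(N2)] If $M'/K$ is finite Galois, then $X_K(LM')$ is a Galois extension of $X$ with group $\Gal(LM'/L)$, acting on components. The $EM'$-component of $\alpha\in X$ is $\alpha_E$ for all large $E$. These extensions define the isomorphism $G_X\simeq G_L$ \cite[3.1, 3.2]{Wintenberger}.
\item[(N3)] This isomorphism carries $G_X^{\psi_{L/K}(u)}$ onto $G_L\cap G_K^u$ \cite[3.3.6]{Wintenberger}.
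\end{enumerate}

\section{Proof of Theorem~\ref{main theorem}}

Through Proposition~\ref{strict prop}, we fix an inertially APF Galois extension $M/K$ with group $\Gamma$, together with a residually compatible homomorphism $\rho:G_F\to\Gamma$.

For $a>1$, the fixed field of $\Gamma^a$ is finite over $M\cap K^{\ur}$. We write it as the compositum of $M\cap K^{\ur}$ with a finite Galois extension $M_a$ of $K$. Two residually compatible homomorphisms $G_F\to\Gamma$ are then conjugate modulo $\Gamma^a$ if and only if they are conjugate in $\Gal(M_a/K)$.

\begin{definition}\label{approximation def}
An \emph{approximation of level $a>1$} is a finite totally ramified extension $E/K$ with a uniformizer $\pi$ such that:
\begin{enumerate}
\item $c(E/K)\le a$ and $\delta(E/K)\ge a-\frac18$.
\item The homomorphisms $j_{E,\pi}|_M$ and $\rho$ are conjugate modulo $\Gamma^a$.
\end{enumerate}
\end{definition}

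The bound on the conductor ensures that the ramification of $M/K$ beyond level $a$ survives over $E$, so that it can be used for later corrections. The bound on the different ensures that the next layer of $M$ over $E$ can be seen modulo $\pi_K$.

\begin{lemma}\label{tame lemma}
Suppose that $1<a\le\frac{17}{16}$ and that $\Gamma^a$ is the wild inertia subgroup of $\Gamma$. Then there are approximations of level $a$ and arbitrarily large degree.
\end{lemma}

\begin{proof}
The extension $M_a/K$ is tame. Let $n$ be its ramification index and $k'$ its residue field, which we embed in $\Fbar$ over $k$. Choose a uniformizer $\varpi$ with $\varpi^n=[u]\pi_K$ and $u\in k'^\times$. Then $\gamma\varpi=[\theta(\gamma)]\varpi$ for a cocycle $\theta:\Gamma\to k'^\times$ satisfying $\theta(\gamma)^n=\gamma(u)/u$.

As $\rho$ is residually compatible, $\theta\circ\rho$ is a cocycle of $G_F$. Hilbert's Theorem~90 gives a nonzero $w$, separable over $F$, with $gw=\theta(\rho(g))w$. Then $w^n/u\in F^\times$. One-units of $F$ are $n$-th powers, so after multiplying $w$ by an element of $F^\times$ we may assume that $w^n=u\alpha t^e$, where $\alpha\in k^\times$ and $e\ge16$ is prime to $p$ and as large as we wish.

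Let $E:=K(\pi)$ with $[\alpha]\pi^e=\pi_K$. Then $c(E/K)=1$ and $\delta(E/K)=1-1/e$, which gives Condition~(1). For the map $\sharp$ attached to $(E,\pi)$ we have $(w^\sharp)^n=u^\sharp\pi_K$. Hence there is a $\gamma\in\Gal(M_a/K)$ with $\gamma[x]=x^\sharp$ for $x\in k'$ and $\gamma\varpi=w^\sharp$. By construction $j_{E,\pi}(g)\gamma=\gamma\rho(g)$ on $M_a$, which gives Condition~(2).
\end{proof}

The main point is that the level of an approximation can be raised.

\begin{proposition}\label{step}
Let $a>1$, $a'$ and $\eta>0$ satisfy
\begin{equation}\label{gaps}
	a+2\eta\le a'\le a+\tfrac18,\qquad \Gamma^a=\Gamma^{a+\eta},\qquad \Gamma^{a'-\eta}=\Gamma^{a'}.
\end{equation}
Put $\nu:=[\Gamma^a:\Gamma^{a'}]$, and let $s>0$ be such that $\rho(G_F^s)\subseteq\Gamma^{a'}$. Let $(E,\pi)$ be an approximation of level $a$ and degree $e$, and let $Q$ be any power of $|k|$ with
\begin{equation}\label{Q bound}
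	Q\ge\frac{4\nu}{\eta}\Big(1+\frac se\Big).
\end{equation}
Then there is an approximation $(E',\pi')$ of level $a'$ with $E'\supset E$ and $[E':E]=Q^2$, such that
\begin{equation}\label{closeness}
	G_{E'}G_K^{a+\eta/2}=G_E\qquad\text{and}\qquad
	v_E(\Nm_{E'/E}\pi'-\pi)\ge\psi_{E/K}(a+\eta/2).
\end{equation}
\end{proposition}

We first set up notation for the proof. Take $v(\pi)=1$, and write $j$, $\beta$ and $\psi$ for $j_{E,\pi}$, $\beta_{E,\pi}$ and $\psi_{E/K}$. After conjugating $\rho$, we may assume that $\rho\equiv j|_M$ modulo $\Gamma^a$. By (R1) and (R2),
\[
	\psi(u)=e\,(u-\delta(E/K))\quad(u\ge a),\qquad G_K^u=G_E^{\psi(u)}\quad(u>a).
\]
Put $T:=EM_{a'}$, and view $\Delta:=\Gal(T/E)$ as a subgroup of $\Gal(M_{a'}/K)$. Since $G_K^{a'-\eta}$ fixes $T$ and $a'-\delta(E/K)\le\frac14$, we have
\begin{equation}\label{conductor of T}
	c(T/E)<\psi(a'-\eta)<\psi(a')\le e/4 .
\end{equation}
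The image $N$ of $\Gamma^a$ in $\Gal(M_{a'}/K)$ has order $\nu$, and it equals $\Delta^{\psi(u)}$ for $a<u\le a+\eta$. In particular $N\subseteq\Delta$. So $\rho$ induces a homomorphism $\sigma:G_F\to\Delta$ which agrees with $j|_T$ modulo $N$.

Write $\Phi:=\Phi_{T/E}$, and set
\[
	d:=\psi(a+\eta/2),\qquad w_0:=\Phi^{-1}(\psi(a+\eta)),\qquad w_1:=\Phi^{-1}(d),\qquad
	\varepsilon:=\frac{e\eta}{4\nu}.
\]
By (R3), the function $\Phi^{-1}$ has slope $1/\nu$ between $\psi(a)$ and $\psi(a+\eta)$. Let $e_T$ be the ramification index of $T/E$. As $\Phi(w)\ge w$ and $\Phi(1/e_T)=1<d$, we get
\begin{equation}\label{w bounds}
	4\varepsilon\le w_0\le e/4\qquad\text{and}\qquad w_1=w_0-2\varepsilon>1/e_T .
\end{equation}

\begin{lemma}\label{newton}
There exist $\tau\in k[\![t^{1/Q}]\!]$ with $v(\tau-t)\ge d$ and a homomorphism of $k$-algebras $b:\OO_T/\pi_K\OO_T\to\OO_{\Fbar}/\fa_{e/4}$ such that $b(\pi)=\tau$ and $g\circ b=b\circ\sigma(g)$ for all $g\in G_F$.
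\end{lemma}

\begin{proof}
We begin by finding an extension with small different in which to work. Write $\OO_T=\OO_E[x]$, let $P$ be the minimal polynomial of $x$, and let $P^\flat\in\OO_F[X]$ be a monic lift of $\beta(P)$. At a lift of $\beta(x)$, the polynomial $P^\flat$ has valuation at least $e$, and its derivative has valuation $\delta(T/E)<e/4$. By Hensel's lemma, $P^\flat$ has a unique root $x^\flat\equiv\beta(x)\bmod\fa_{e/2}$, and the derivative at $x^\flat$ again has valuation $\delta(T/E)$. This uniqueness, together with $\ell(T/E)<e/2$, shows that $g$ fixes $x^\flat$ if and only if $j(g)$ fixes $T$. Hence $S_0:=F(x^\flat)$ is the Galois extension of $F$ cut out by $j|_T$, and $\delta(S_0/F)\le\delta(T/E)\le e$. The extension $S_1$ cut out by $\sigma$ has $\delta(S_1/F)\le c(S_1/F)\le s$. Thus $\delta(S_0S_1/F)\le e+s$.

Let $S:=(S_0S_1)^{1/Q}$. It is Galois over $F^{1/Q}=k(\!(t^{1/Q})\!)$, and its group $\Sigma$ is a quotient of $G_F$ through which $j|_T$ and $\sigma$ factor. The different of $S/F^{1/Q}$ has valuation at most $(e+s)/Q\le\varepsilon$. So there is a $\lambda\in S$ with
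\[
	\sum_{g\in\Sigma}g(\lambda)=1\qquad\text{and}\qquad v(\lambda)\ge-\varepsilon .
\]
Put $B:=\OO_T/\pi_K\OO_T$ and $R:=\OO_S/\fa_{e/2}$. Since $x^\flat\in S$, the map $\beta$ induces $b_0:B\to R$, with $g\circ b_0=b_0\circ j(g)$.

Next we deform $b_0$. Let $k'$ be the residue field of $T$ and $y$ a uniformizer, so that $B=k'[y]/(y^{ee_T})$. For each $z$ in $Z:=\{z\in R:v(z)\ge1/e_T\}$ there is a unique ring homomorphism $b_z:B\to R$ which agrees with $b_0$ on $k'$ and sends $y$ to $z$. Since $j(g)$ and $\sigma(g)$ agree on $k'$, the rule
\[
	b_{g*z}:=g\circ b_z\circ\sigma(g)^{-1}
\]
defines an action of $\Sigma$ on $Z$. Explicitly, $g*z=g(H_g(z))$, where $H_g\in R[X]$ is obtained by expressing $\sigma(g)^{-1}y$ as a polynomial in $y$ over $k'$. We seek an approximate fixed point. The starting point $z_0:=b_0(y)$ satisfies $v(g*z_0-z_0)\ge w_0$ for all $g$, because $j(g)\sigma(g)^{-1}\in N=\Delta^{\Phi(w_0)}$.

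Suppose that $z\in Z$ satisfies $v(g*z-z)\ge w$ for all $g$, where $w_0\le w\le e/2$. Let $c_g,u_g\in\OO_S$ lift $g*z-z$ and $g(H_g'(z))$. Taylor's formula applied to $g*(g'*z)=(gg')*z$ gives
\[
	c_{gg'}\equiv c_g+u_g\,g(c_{g'})\bmod\fa_{\min(2w,\,e/2)}.
\]
Put $\zeta:=\sum_{g'}g'(\lambda)c_{g'}$ and $w':=\min(2w-2\varepsilon,\ e/2-\varepsilon)$. Then $v(\zeta)\ge w-\varepsilon\ge w_1$, so $z+\zeta\in Z$. Modulo $\fa_{w'}$ we have
\[
	u_g\,g(\zeta)\equiv\sum_{g'}gg'(\lambda)\,(c_{gg'}-c_g)=\zeta-c_g ,
\]
and therefore
\[
	g*(z+\zeta)\equiv z+c_g+u_g\,g(\zeta)\equiv z+\zeta .
\]
By \eqref{w bounds}, $w'\ge\min(w+2\varepsilon,\ e/2-\varepsilon)$. After finitely many repetitions we reach a $z\in Z$ with $v(z-z_0)\ge w_1$ such that $g\circ b_z\equiv b_z\circ\sigma(g)$ modulo $\fa_{e/2-\varepsilon}$ for all $g$.

Let $b$ be the reduction of $b_z$ modulo $\fa_{e/4}$. A lift $\tilde\tau\in\OO_S$ of $b_z(\pi)$ is $\Sigma$-invariant modulo $\fa_{e/2-\varepsilon}$. So $\tau:=\sum_gg(\lambda\tilde\tau)\in F^{1/Q}$ satisfies $v(\tau-\tilde\tau)\ge e/2-2\varepsilon\ge e/4$, and $b(\pi)=\tau$.

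It remains to estimate $\tau-t$. Write $\pi=\Pi(y)$, where $\Pi$ is a power series whose coefficients are Teichm\"uller representatives. Each $\gamma y$ with $\gamma$ in the inertia group $\Delta^1$ is a root of $\Pi(X)-\pi$. Hence this series is divisible in $\OO_T[\![X]\!]$ by $\prod_{\gamma\in\Delta^1}(X-\gamma y)$. If $\tilde z\in\OO_{\Kbar}$ lifts $\beta^{-1}(z)$, then $v(\tilde z-y)\ge w_1$, and so
\[
	v(\Pi(\tilde z)-\pi)\ge\sum_{\gamma\in\Delta^1}\min(w_1,\ell(\gamma))=\Phi(w_1)=d .
\]
Modulo $\fa_{e/4}$, the map $\beta$ sends $\Pi(\tilde z)-\pi$ to $\tau-t$. As $d\le e/4$, we conclude that $v(\tau-t)\ge d$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{step}$]
Put $q:=Q^2$. Since $qe\eta/2\ge2$, there is an integer $m$ prime to $p$ with
\[
	\psi(a'-\eta)<m/q\le\psi(a'-\eta/2).
\]
Note that $1<d<m/q<e/4$ and that $v(p)\ge e$. Write $\tau=t+\sum_{i\ge Qd}\alpha_it^{i/Q}$ with $\alpha_i\in k$, and define
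\[
	f(X):=X^q+\sum_{Qd\le i<m/Q}[\alpha_i]X^{Qi}+X^m\ \in\OO_K[X].
\]
The middle terms will correct the Galois action, and the last term will fix the different. By Weierstrass preparation, $f-\pi$ is the product of a unit of $\OO_E[\![X]\!]$ and an Eisenstein polynomial $P_1$ of degree $q$. Let $\pi'$ be a root of $P_1$ and put $E':=E(\pi')$.

We check Condition~(2) of Definition~\ref{approximation def}. Write $j':=j_{E',\pi'}$. Extraction of $q$-th roots is a $k$-linear automorphism of $\Fbar$ which commutes with $G_F$. Composing it with $\beta_{E',\pi'}$ gives a valuation-preserving isomorphism of $k$-algebras $\beta':\OO_{\Kbar}/\fa_e\to\OO_{\Fbar}/\fa_e$ with $\beta'(\pi')=t^{1/q}$ and $g\circ\beta'=\beta'\circ j'(g)$. As $\pi=f(\pi')$, we have $\beta'(\pi)\equiv\tau\bmod\fa_{m/q}$. Hence
\[
	b':=\beta'^{-1}\circ b:\OO_T\to\OO_{\Kbar}/\fa_{m/q}
\]
is a homomorphism of $\OO_E$-algebras, and $j'(g)\circ b'=b'\circ\sigma(g)$. By \eqref{conductor of T} and Lemma~\ref{recognition}, $j'$ and $\rho$ are conjugate in $\Gal(M_{a'}/K)$, as required.

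Next we prove \eqref{closeness}. Every root $\pi''$ of $P_1$ satisfies $\pi''^q\equiv\pi\bmod\fa_d$. Since $p\in\fa_d$, it follows that $v(\pi''-\pi')\ge d/q$. So (R4) gives $G_{E'}G_E^d=G_E$, which is the first assertion. The polynomial $X^q-\pi-P_1(X)$ has degree less than $q$, and its value at $\pi'$ lies in $\fa_d$. The nonzero terms of this value have distinct valuations, so $P_1(0)\equiv-\pi\bmod\fa_d$. Thus $\Nm_{E'/E}\pi'=(-1)^qP_1(0)\equiv\pi\bmod\fa_d$.

Finally we check Condition~(1). Every exponent in $f$ other than $m$ is divisible by $Q$, and $v(p)>m/q$. Therefore $\delta(E'/E)=v(f'(\pi'))=(m-1)/q$, and
\[
	\delta(E'/K)=\delta(E/K)+\frac{m-1}{qe}>a'-\eta-\frac1{qe}\ge a'-2\eta\ge a'-\frac18 .
\]
Let $\pi''=\pi'(1+\xi)$ be another root of $P_1$; we have $v(\xi)>0$ because $d>1$. In the equation $f(\pi'')-f(\pi')=0$, the monomial $X^m$ contributes a term of valuation $m/q+v(\xi)<v(p\xi)$. All other monomials contribute elements of the ideal $(p\xi,\xi^Q)$. It follows that $Qv(\xi)\le m/q+v(\xi)$, so that
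\[
	v(\xi)\le\frac{e}{4(Q-1)}\le\frac{e\eta}2 .
\]
Hence $c(E'/E)\le(m-1)/q+1/q+e\eta/2\le\psi(a')$. For $u>a'$, the group $G_K^u=G_E^{\psi(u)}$ therefore fixes $E'$, which means that $c(E'/K)\le a'$.
\end{proof}

\begin{proposition}\label{limit prop}
The homomorphism $\rho$ comes from an APF extension of $K$.
\end{proposition}

\begin{proof}
The filtration $\{\Gamma^u\}$ has only finitely many breaks in any bounded interval. For $n\ge1$, choose
\begin{equation}\label{levels}
	a_n\in\Big(1+\frac{n-1}{16},\ 1+\frac{n-1}{16}+\frac1{32}\Big]
\end{equation}
which is not a break, and take $a_1$ smaller than every break exceeding $1$. Choose $\eta_n>0$ so that $(a_n,a_{n+1},\eta_n)$ satisfies \eqref{gaps}. Since $\Gamma^1/\Gamma^{a_{n+1}}$ embeds in the finite group $\Gal(M_{a_{n+1}}/K)$, there is an $s_n$ with $\rho(G_F^{s_n})\subseteq\Gamma^{a_{n+1}}$. Lemma~\ref{tame lemma} and Proposition~\ref{step} now produce a tower of approximations $(E_n,\pi_n)$ of levels $a_n$. Let $L:=\cup_nE_n$. It is infinite and totally ramified over $K$, and totally wildly ramified over $E_1$.

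Put $u_n:=a_n+\eta_n/2$. By \eqref{closeness} and induction, $G_{E_m}G_K^{u_n}=G_{E_n}$ for all $m\ge n$. By compactness,
\begin{equation}\label{layers}
	G_LG_K^{u_n}=G_{E_n}.
\end{equation}
As $u_n\to\infty$, the extension $L/K$ is APF.

We next identify $X:=X_K(L)$ with $F$. The degrees $[E_{n+1}:E_n]$ are powers of $|k|$, so $\alpha\mapsto([\alpha])_{E_n}$ embeds $k$ in $X$. By (N1), we may choose $t_n\in\OO_X$ whose $E_n$-component is congruent to $\pi_n$ modulo $\fm_{E_n}^{r(E_n)}$. By (N1) and \eqref{closeness},
\[
	v_X(t_{n+1}-t_n)\ge\min\big(r(E_n),\psi_{E_n/K}(u_n)\big),
\]
and this tends to infinity. The $t_n$ therefore converge to a uniformizer of $X$, which we identify with $t$. It satisfies $v_{E_n}(t_{E_n}-\pi_n)\to\infty$.

Fix $n$, and put $T_m:=E_mM_{a_n}$ and $X':=X_K(LM_{a_n})\subset\Fbar$. Apply (N1) to $LM_{a_n}$ and invert the resulting isomorphism. By (N2), we obtain for all large $m$ a ring homomorphism
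\[
	b_m:\OO_{T_m}\to\OO_{X'}/\fa_{d_m}\qquad\text{with}\qquad g\circ b_m=b_m\circ j_L(g),
\]
which sends $\pi_m$ to $t$ and $[\alpha]$ to $\alpha$ for $\alpha\in k$. Here $d_m\to\infty$, and we may assume $d_m\le[E_m:K]$. On the other hand, $G_K^{a_n}$ fixes $M_{a_n}$, so (R2) gives
\[
	c(T_m/E_m)<\psi_{E_m/K}(a_n)\le\psi_{L/K}(a_n),
\]
a bound independent of $m$. For large $m$, Lemma~\ref{recognition} thus applies to $\beta_{E_m,\pi_m}^{-1}\circ b_m$. It shows that $j_L$ and $j_{E_m,\pi_m}$ are conjugate in $\Gal(M_{a_n}/K)$. Hence $j_L|_M$ and $\rho$ are conjugate modulo $\Gamma^{a_n}$.

The elements of $\Gamma$ effecting such a conjugation form a nonempty compact set which decreases with $n$. Since $\cap_n\Gamma^{a_n}=1$, any element in the intersection of these sets conjugates $j_L|_M$ into $\rho$.
\end{proof}

\begin{proposition}\label{strict prop}
If $M/K$ is inertially strictly APF and $\rho$ is exponentially bounded, then $\rho$ comes from a strictly APF extension of $K$.
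\end{proposition}

\begin{proof}
We make the choices in the previous proof uniformly. By Lemma~\ref{bounded index}, the number of breaks in the interval \eqref{levels} is bounded independently of $n$. So we can choose the $a_n$ at a distance from the breaks which is bounded below, and take $\eta_n=\eta$ constant. By the same lemma, the indices $[\Gamma^{a_n}:\Gamma^{a_{n+1}}]$ are at most some $\nu$. As $a_{n+1}\le n+1$, we may take $s_n=A^{n+1}$ for a constant $A>1$.

Write $e_n:=[E_n:K]$. Start with $e_1\ge A^2$, and fix a power $Q$ of $|k|$ with $Q\ge8\nu/\eta$ and $Q^2\ge A$. Inductively $e_n\ge s_n$, so this $Q$ satisfies \eqref{Q bound} at every stage, and $e_{n+1}=Q^2e_n$.

Let $u_n\le u\le u_{n+1}$. By \eqref{layers} we have $\iota_{L/K}(u)\le e_{n+1}$. Since $\delta(E_n/K)\le c(E_n/K)\le a_n$, we also have
\[
	\psi_{L/K}(u)\ge\psi_{E_n/K}(u_n)=e_n\,(u_n-\delta(E_n/K))\ge e_n\eta/2 .
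\]
Thus $\psi_{L/K}(u)/\iota_{L/K}(u)\ge\eta/(2Q^2)$ for all $u\ge u_1$, and $L/K$ is strictly APF.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main theorem}$]
Propositions~\ref{limit prop} and~\ref{strict prop} give the ``only if'' directions of (1) and (2).

For the converses, let $\rho$ be the unramified homomorphism which sends Frobenius to a lift of Frobenius in $\Gamma$. It is residually compatible and exponentially bounded. If it comes from $L/K$, then $I_L=j_L(I_F)$ is contained in $I_M$. So $\iota_{M/K}\le\iota_{L/K}$, and $M/K$ is inertially APF. Moreover, the ratio
\[
	\iota_{L/K}(u)/\iota_{M/K}(u)=[I_M:I_L(I_M\cap G_K^u)]
\]
is nondecreasing in $u$. Integrating gives $\psi_{M/K}(u)/\iota_{M/K}(u)\ge\psi_{L/K}(u)/\iota_{L/K}(u)$. Hence $M/K$ is inertially strictly APF if $L/K$ is strictly APF.

For the last assertion, let $L/K$ be strictly APF. By \eqref{psi growth} there is an $A>1$ with $\psi_{L/K}(n)\le A^n$ for all $n\ge1$. By (N3), $j_L(G_F^{A^n})\subseteq G_K^n$.
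\end{proof}

\section{Proof of Theorem~\ref{formal theorem}}

In view of Theorem~\ref{main theorem}, our task is to find a formal group whose Galois image contains that of $\rho$, compatibly with residue fields. This turns out to be a condition on the $p^3$-torsion. We first enlarge the image of $\rho$ modulo $p^3$, by a standard argument with embedding problems.

\begin{lemma}\label{embedding lemma}
Let $U$ be a normal $p$-subgroup of a finite group $H$. Every surjection $G_F\to H/U$ lifts to a homomorphism $\sigma:G_F\to H$ with $\sigma(I_F)\supseteq U$.
\end{lemma}

\begin{proof}
By induction we may assume that $U$ is a minimal normal subgroup, hence elementary abelian. Let $S_0/F$ be the extension cut out by the given surjection. Lifts exist because $G_F$ has $p$-cohomological dimension at most $1$ \cite[II \S2.2]{SerreGC}, and they form a torsor under $Z^1(G_F,U)$.

This group is infinite. Indeed, the normal basis theorem embeds $U$ equivariantly in $S_0$. The additive polynomial $P(X):=\prod_{u\in U}(X-u)\in F[X]$ then gives $H^1(G_F,U)=F/P(F)$, and all sufficiently negative valuations occurring in $P(F)$ are divisible by $p$.

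For any lift $\sigma$, the group $\sigma(I_F)\cap U$ is normal in $H$. If it is trivial, then $\sigma$ factors through $\Gal(S_1/F)$, where $S_1/S_0$ is unramified of degree $p$. This happens for only finitely many lifts, and any other lift will do.
\end{proof}

The next proposition lifts an equivariant jet to an equivariant curve in characteristic $0$. The lifting step is a form of Tougeron's implicit function theorem, which we prove directly.

\begin{proposition}\label{curve prop}
Let $(B,\fm)$ be a complete regular local $W(k)$-algebra with residue field $k$, in which $p$ is a product of at least two elements of $\fm\smallsetminus\fm^2$. Let $S/F$ be a finite Galois extension whose group $\Sigma$ acts on $B$ by $W(k)$-algebra automorphisms. Then there exist a finite extension $K/\Q_p$ with residue field $k$, a Galois extension $T/K$ with group $\Sigma$, and a $\Sigma$-equivariant local homomorphism $B\to\OO_T$. The residue fields of $S$ and $T$ are $\Sigma$-equivariantly isomorphic over $k$.
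\end{proposition}

\begin{proof}
Let $k'$ be the residue field of $S$ and $\varpi$ a uniformizer, and let $(\varpi^\kappa)$ be the different of $S/F$. By the normal basis theorem, $\OO_S$ contains free $k[\Sigma]$-modules of any finite rank. So there is a $k[\Sigma]$-linear injection $\xi:\fm/\fm^2\to\OO_S$. Let $l$ be a large integer and define $D$ by $t^{2l}\OO_S=\varpi^D\OO_S$. As $p\in\fm^2$, we have $B/\fm^2=k\oplus\fm/\fm^2$, and $t^l\xi$ defines an equivariant ring homomorphism $B\to\OO_S/\varpi^D$. We extend it to an equivariant surjection
\[
	b:R:=\big(B\otimes_{W(k)}W(k')\big)[\![Y_g:g\in\Sigma]\!]\longrightarrow\OO_S/\varpi^D,
	\qquad Y_g\mapsto g(\varpi),
\]
where $\Sigma$ acts on both tensor factors and by $g(Y_{g'})=Y_{gg'}$. The ring $R$ is complete, regular and local, and its dimension $r+1$ is independent of $l$. Put $y:=Y_1$ and $I:=\ker b$. There is a regular system of parameters $y,z_1,\ldots,z_r$ with $I=(z_1,\ldots,z_r,y^D)$. We write $z$ for the column vector $(z_i)$, and we take $l$ large enough that $D\ge2r\kappa+2$.

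We first find invariant elements of $I$ which nearly generate it. Choose elements $x_i\in R$ lifting an $\OO_F$-basis of $\OO_S$, and elements $x_i'\in R$ lifting $\varpi^\kappa$ times the dual basis for the trace form. Modulo $I$, the sum $\sum_ix_i'\,g(x_i)$ is $y^\kappa$ for $g=1$ and $0$ otherwise. So for $f\in I$,
\[
	y^\kappa f\equiv\sum_ix_i'\Tr_\Sigma(x_if)\bmod I^2 .
\]
The $R/I$-module $I/(I^2,y^D)$ is free with basis $z_1,\ldots,z_r$, and we have just seen that the span of $I^\Sigma$ contains its multiple by $y^\kappa$. By the Cauchy--Binet formula, some $r$ elements of $I^\Sigma$ have determinant of order $\mu\le r\kappa$ in $R/I$. Let $f$ now denote the vector formed by these elements, and write $f\equiv Jz\bmod y^D$ with $J\in\Mat_r(R)$. If $J^*$ is the adjugate matrix, then
\begin{equation}\label{adjugate}
	J^*f=\det(J)\,z+y^Dc\qquad\text{and}\qquad\det J=uy^\mu+a\cdot z
\end{equation}
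for some vectors $a,c\in R^r$ and a unit $u\in R$.

The equation
\begin{equation}\label{contraction}
	w=-(u+y^{D-2\mu}\,a\cdot w)^{-1}c
\end{equation}
asks for a fixed point of a contraction. It therefore has a unique solution $w\in R^r$, and likewise over any nonzero quotient of $R$. Let $\fp$ be the ideal generated by the entries of $z-y^{D-\mu}w$. Then $R/\fp$ is a discrete valuation ring with uniformizer $y$. In it we have $\det J\ne0$ and $J^*f=0$ by \eqref{adjugate}, so $\fp$ contains the entries of $f$.

We claim that $g\fp=\fp$ for all $g\in\Sigma$. The ideal $I':=(z,y^{D-\mu})=b^{-1}(\varpi^{D-\mu}\OO_S)$ is $\Sigma$-stable and contains $\fp$, so it contains $g\fp$. The discrete valuation ring $R/g\fp$ thus surjects onto $\OO_S/\varpi^{D-\mu}$. Hence $y$ is a uniformizer of $R/g\fp$, and in this ring $z=y^{D-\mu}w'$ for some vector $w'$. Since $f$ is invariant, it vanishes in $R/g\fp$, and \eqref{adjugate} shows that $w'$ solves \eqref{contraction}. So $w'=w$ in $R/g\fp$. This gives $\fp\subseteq g\fp$, and the claim follows.

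Let $T$ be the fraction field of $\OO_T:=R/\fp$. The group $\Sigma$ acts on $\OO_T$, and $\OO_T/y^{D-\mu}\simeq\OO_S/\varpi^{D-\mu}$ equivariantly. For large $l$ the action is therefore faithful. An element $x\in\fm\smallsetminus\fm^2$ maps to $t^l\xi(x)$ in this quotient. There are finitely many values $\xi(x)$, and $t^l$ has order $D/2$, so for large $l$ all these images are nonzero. By our hypothesis on $p$, it follows that $p\ne0$ in the domain $\OO_T$. Thus $T$ is a finite extension of $\Q_p$ with residue field $k'$, and we take $K:=T^\Sigma$.
\end{proof}

We apply this to the Lubin--Tate tower. Fix a one-dimensional formal group $\GG_0$ of height $h$ over $k$. Let $B_0$ be its universal deformation ring over $W(k)$ \cite{LT}, and let $B$ be the $B_0$-algebra classifying Drinfeld structures $\phi$ of level $p^3$, defined on $(\Z/p^3)^h$. Then $B$ is finite and flat over $B_0$, and it is a regular local ring with residue field $k$. The values of $\phi$ on any basis form a regular system of parameters. These statements are \cite[Proposition~4.3]{Drinfeld} over $W(\kbar)$, and they descend to $W(k)$ by faithful flatness. The group $\GL_h(\Z/p^3)$ acts on $B$ over $B_0$ by $\gamma(\phi(x))=\phi(\gamma x)$.

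For $n\le3$, the series $[p^n](X)$ of the universal group is a unit multiple of $\prod_{p^nx=0}(X-\phi(x))$ in $B[\![X]\!]$. Dividing the case $n=3$ by the case $n=2$ and setting $X=0$, we find that $p$ is a unit multiple of the product of the $\phi(x)$ with $x$ of order $p^3$. Each such $x$ belongs to a basis, so $B$ satisfies the hypothesis of Proposition~\ref{curve prop}.

\begin{proof}[Proof of Theorem~$\ref{formal theorem}$]
Put $U_n:=1+p^n\Mat_h(\Z_p)$. By Lemma~\ref{embedding lemma}, applied to $H=\rho(G_F)U_1/U_3$, there is a homomorphism $\sigma:G_F\to\GL_h(\Z/p^3)$ with
\[
	\sigma\equiv\rho\bmod p\qquad\text{and}\qquad\sigma(I_F)\supseteq U_1/U_3 .
\]
Let $S/F$ be the extension cut out by $\sigma$. Its group $\Sigma\subseteq\GL_h(\Z/p^3)$ acts on $B$, and Proposition~\ref{curve prop} provides $T/K$ and an equivariant map $B\to\OO_T$. This map sends $B_0$ into $\OO_K$, and so defines a formal group $\GG$ of height $h$ over $\OO_K$. As $T$ has characteristic $0$, the level structure becomes a $\Sigma$-equivariant isomorphism $(\Z/p^3)^h\simeq\GG[p^3](\Kbar)$. In a suitable basis, the representation $\rho_\GG:G_K\to\GL_h(\Z_p)$ on $T_p\GG$ thus reduces modulo $p^3$ to the projection $G_K\to\Sigma$.

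The extensions $S/F$ and $T/K$ have the same inertia subgroup in $\Sigma$. So the closed subgroup $\rho_\GG(I_K)$ contains $U_1$ modulo $U_3$. For $n\ge2$ the $p$-th power map $U_n/U_{n+1}\to U_{n+1}/U_{n+2}$ is bijective, and it follows that $\rho_\GG(I_K)\supseteq U_1$.

Let $M:=K(\GG[p^\infty])$, with group $\Gamma=\rho_\GG(G_K)$. Since $\Sigma$ acts in the same way on the residue fields of $S$ and $T$, for each $g\in G_F$ there is a $g'\in G_K$ with the same images as $g$ in $\Sigma$ and in $\Gal(\kbar/k)$. Then
\[
	\rho(g)\in\rho_\GG(g')\,U_1\subseteq\rho_\GG(g'I_K).
\]
Hence $\rho$ takes values in $\Gamma$ and is residually compatible.

We now use Sen's theorem \cite{Sen}. For any $p$-adic representation of $G_K$ with image $\Gamma\subseteq\GL_h(\Z_p)$, it gives a constant $c$ such that
\begin{equation}\label{sen}
	\Gamma^{nv_K(p)+c}\subseteq\Gamma^1\cap U_n\subseteq\Gamma^{nv_K(p)-c}
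\end{equation}
for all large $n$. In particular, $M/K$ is inertially strictly APF \cite[1.2.2]{Wintenberger}. By Theorem~\ref{main theorem}, $\rho$ comes from an APF extension $L/K$. Replacing $K$ by its maximal tamely ramified extension in $L$, which is finite, we obtain (1).

By \eqref{sen}, a residually compatible homomorphism $G_F\to\Gamma$ is exponentially bounded if and only if it satisfies \eqref{growth}. This holds for the image $\Gamma$ of any $p$-adic representation of any $G_K$. So both assertions of (2) follow from Theorem~\ref{main theorem}.
\end{proof}

\section{Examples}\label{examples section}

We end with some special cases of the two theorems.

\begin{example}
Take $K=\Q_p$ and $M=\Q_p(\mu_{p^\infty})$, which is totally ramified. By Theorem~\ref{main theorem}, every character $\chi:G_{\FF_p(\!(t)\!)}\to\Z_p^\times$ is the cyclotomic character of an APF extension $L/\Q_p$. For unramified $\chi$ this is classical, as one may take a Lubin--Tate tower for $L$.

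At the other extreme, let $\{m_n\}_{n\ge1}$ be positive integers prime to $p$ with $m_{n+1}>pm_n$. The Witt vector $(t^{-m_1},t^{-m_2},\ldots)$ defines a $\Z_p$-extension of $\FF_p(\!(t)\!)$ whose $n$-th layer has conductor $m_n+1$. Let $\chi$ be a corresponding character with image $1+2p\Z_p$.
\begin{enumerate}
\item If $m_n=p^{2n}+1$, then $\chi$ is the cyclotomic character of a strictly APF extension of $\Q_p$.
\item If $m_n=p^{n^2}+1$, then $\chi$ is the cyclotomic character of an APF extension of $\Q_p$, but no such extension is strictly APF.
\end{enumerate}
\end{example}

\begin{example}
Let $p$ be odd. The extension $\Q_p(\mu_{p^\infty},p^{1/p^\infty})/\Q_p$ is totally ramified with group $\Z_p\rtimes\Z_p^\times$, and is cut out by the Tate curve with parameter $p$. Hence every representation of $G_{\FF_p(\!(t)\!)}$ on $\Z_p^2$ of the form $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ is the restriction of the Tate module of this one curve along some $j_L$.
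\end{example}

\begin{example}
Let $h=2$. In the proof of Theorem~\ref{formal theorem} we may take $\GG_0$ to be the formal group of a supersingular elliptic curve over $k$. By the Serre--Tate theorem, $\GG$ is then the formal group of an elliptic curve over $\OO_K$. So every representation $G_F\to\GL_2(\Z_p)$ is the restriction along some $j_L$ of the Tate module of an elliptic curve with good supersingular reduction over a finite extension of $\Q_p$. The Weil pairing imposes no condition, because the cyclotomic character of $L$ varies with $L$.
\end{example}

\begin{example}
If $M/K$ is finite, then every homomorphism $G_F\to\Gal(M/K)$ is exponentially bounded. Applying Theorem~\ref{main theorem} to all finite $M$, we see that the embeddings $j_L$ attached to strictly APF extensions are dense, for uniform convergence, among all residually compatible homomorphisms $G_F\to G_K$. They do not exhaust these homomorphisms, since the unramified ones are not injective. This agrees with Theorem~\ref{main theorem}, as $\Kbar/K$ is not inertially APF.
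\end{example}

\end{document}
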